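# Linear-size universal point sets for 2-outerplanar graphs, and near-linear ones for k-outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a set of at most $240n$ points on which every $n$-vertex 2-outerplanar graph has a crossing-free straight-line drawing. This improves the $O(n\log n)$ bound of Angelini, Bruckdorfer, Kaufmann and Mchedlidze and is optimal up to the constant. More generally, $O(n\log^{k-2}n)$ points suffice for $k$-outerplanar graphs, for every fixed $k\ge2$. For $k\ge3$ the best previous bound was $n\exp(O(\sqrt{\log n}))$.

## 1. Introduction

A point set $P\subset\mathbb R^2$ is *universal* for a class of graphs if every graph in the class has a crossing-free straight-line drawing with its vertices at distinct points of $P$.

The first *level* of a plane graph consists of the vertices on its outer face. Level $i$ consists of the vertices on the outer face after the earlier levels are deleted. A graph is *$k$-outerplanar* if it has a plane embedding with at most $k$ levels.

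### Previous results

- For $k=1$, any $n$ points in general position are universal (Gritzmann, Mohar, Pach and Pollack [7]).
- For $k=2$, Angelini, Bruckdorfer, Kaufmann and Mchedlidze [1] proved the bound $O(n\log n)$; see also the journal version [2]. It is still the bound recorded in Gordon's 2026 paper [6]. The authors of [1] asked whether their techniques extend to 3-outerplanar graphs.
- For $k\ge3$, the best bound we know of is the one for all planar graphs. This was $n^2/4-\Theta(n)$ (Bannister, Cheng, Devanny and Eppstein [3]) until Gordon [6] obtained $n\exp(O(\sqrt{\log n}))$. Both results use superpatterns for 213-avoiding permutations, which must have length $\Omega(n\log n)$ [3].

Linear bounds are known for bipartite planar graphs and for planar graphs of maximum degree three [5]. Bounds of the form $n\log^{O(1)}n$ are known for planar graphs of bounded pathwidth [3]. None of these classes contains all 2-outerplanar graphs.

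### New results

**Theorem.**

1. *The $n$-vertex 2-outerplanar graphs have a universal point set of size at most $240n$.*
2. *For every $k\ge3$, the $n$-vertex $k$-outerplanar graphs have a universal point set of size at most*
$$480\cdot160^{k-2}\binom{\lceil\log_2n\rceil+k-2}{k-2}\,n .$$
*For fixed $k$ this is $O(n\log^{k-2}n)$.*

Since $n$ points are necessary, part 1 determines the order of growth for $k=2$. Part 2 gives $O(n\log n)$ points for 3-outerplanar graphs. It improves the bound of [6] whenever $k=o(\sqrt{\log n}/\log\log n)$.

### Outline and credit

We divide the graph into layers and wind them around three rays. Each layer is a sequence of *strips*, which are subgraphs lying between a top path and a bottom path. Inside a strip, we isolate the vertices of the first level by repeated lengthwise cuts. The part that stays with such a vertex halves at each cut. The resulting pieces therefore fit on parallel tracks whose densities have a bounded sum.

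When $k=2$, each piece is outerplanar and is drawn in convex position on its track. For larger $k$, we replace the points of the tracks by tiny, thin copies of the construction. Each further level costs one logarithmic factor.

Several geometric ideas come from earlier work.

- Winding a leveled drawing around three rays appears in [4].
- Hierarchically separated heights are the idea behind Horton sets [8].
- Small local point sets attached to points in convex position are used in [1, 2].
- Our dyadic choice of the sizes of these local sets is a variant of the majorizing sequence of [3].

## 2. Strips

Throughout, $T$ is a simple triangulation of the oriented sphere with vertex set $V$, where $|V|\ge4$. Thus $T$ is 3-connected, and the neighbours of each vertex form a cycle around it. We identify vertex sets with the subgraphs they induce. We write $N(Y)$ for the set of vertices outside $Y$ that have a neighbour in $Y$. **A face written $(u,v,w)$ is always listed counterclockwise.**

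### 2.1 Anchored sets

Let $A$ be nonempty and connected. A set $Y$ disjoint from $A$ is *anchored to $A$* if $A\cup Y$ is connected and remains connected after deleting any one vertex of $Y$. We use three elementary facts.

**(A1)** Every subset of $N(A)$ is anchored to $A$. A union of sets anchored to $A$ is anchored to $A$.

**(A2)** Let $Y$ be anchored to $A$, and let $Q$ be a connected set disjoint from $A\cup Y$. If $N(Q)$ contains a vertex of $A$ or two vertices of $Y$, then $Y\cup Q'$ is anchored to $A$ for some nonempty $Q'\subseteq Q$.

For $Q'$, take a vertex adjacent to $A$, or the interior of a path through $Q$ between two vertices of $Y$.

**(A3)** Let $Y$ be anchored to $A$, and let $Y'\subseteq Y$ be nonempty. If $A'$ is connected, is disjoint from $Y'$, and contains $N(Y')\cap(A\cup Y)$, then $Y'$ is anchored to $A'$.

This holds because a path from $Y'$ to $A$ in $A\cup Y$ enters $A'$ when it first leaves $Y'$.

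**Lemma 1 (extension).** *Let $V$ be partitioned into $A,X,B$, with $A$ and $B$ nonempty and connected. Let $X_0^+,X_0^-\subseteq X$ be disjoint and anchored to $A$ and $B$, respectively. Then $X$ has a partition into $X^+\supseteq X_0^+$ and $X^-\supseteq X_0^-$, anchored to $A$ and $B$, respectively.*

*Proof.* Take a maximal pair of disjoint anchored sets $X^+,X^-\subseteq X$ extending the given pair. Suppose that $Q$ is a component of $X\setminus(X^+\cup X^-)$. By (A2), $N(Q)$ misses $A\cup B$ and contains at most one vertex of each of $X^+$ and $X^-$. So at most two vertices separate $Q$ from $A$, contrary to 3-connectivity. ∎

### 2.2 Strips and their boundary paths

A *strip* is an ordered partition $(A,X,B)$ of $V$ into nonempty connected sets such that $A$ is adjacent to $B$, and $X$ is anchored both to $A$ and to $B$. We often denote the strip by $X$, and its *size* is $|X|$. The sets $A$ and $B$ are its *upper* and *lower pole*.

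A *joint* is a vertex of $X$ adjacent to both poles. If $W$ is the set of joints, the *depth* of the strip is
$$\max_{v\in X}\operatorname{dist}_T(v,\ A\cup B\cup W).$$

For disjoint sets $P,Q\subseteq V$, a *$PQ$-rung* is an edge $pq$ with $p\in P$ and $q\in Q$. Picture it with $p$ above $q$, and let $(p,q,c)$ be the face on its right. The *successor* of $pq$ is $cq$ if $c\in P$, is $pc$ if $c\in Q$, and is otherwise undefined. If $P,Q$ partition $V$ into two nonempty connected sets, the $PQ$-rungs are dual to a cycle. They then form a single cyclic sequence under the successor operation.

In a strip, exactly two faces meet all of $A$, $X$ and $B$. To see this, consider the union of the three dual cycles surrounding these sets. It is connected, has three faces, and has only vertices of degrees two and three. By Euler's formula, exactly two vertices have degree three.

The $AX$-rungs form a nonempty proper part of the cyclic sequence of rungs from $A$ to $X\cup B$. Each maximal run of them starts at a face of the form $(a,b,s)$ and ends at a face of the form $(a',t,b')$, where $a,a'\in A$, $b,b'\in B$ and $s,t\in X$. Hence there is exactly one run, which we call the *top ladder*. Likewise, the $XB$-rungs form one run between the same two faces, the *bottom ladder*.

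The neighbours in $A$ of a vertex $v\in X$ are consecutive around $v$. Otherwise a cycle in $A\cup\{v\}$ would separate two neighbours of $v$ in $X\cup B$, although $(X\cup B)\setminus\{v\}$ is connected. The same holds for the neighbours in $B$. So the rungs at $v$ are consecutive in each ladder.

It follows that the ends in $X$ of the two ladders trace two simple paths from $s$ to $t$. These are the *top path* and the *bottom path*. The boundary walk of the face of $T[X]$ containing $A\cup B$ is the top path followed by the reversed bottom path. All other faces of $T[X]$ are faces of $T$. The successor rule gives:

**(B)** Let $(u,v,c)$ be a face with $u,v\in X$. If $c\in A$, then $u$ immediately precedes $v$ on the top path. If $c\in B$, then $v$ immediately precedes $u$ on the bottom path. Every edge of the two paths arises in this way.

### 2.3 Placements

A *placement* of a strip $X$ is a map $X\to\mathbb R^2$ such that:

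**(P1)** every face with all three vertices in $X$ is mapped to a nondegenerate counterclockwise triangle;

**(P2)** the $x$-coordinate strictly increases along the top path and along the bottom path.

**Lemma 2.** *A placement gives a crossing-free straight-line drawing of $T[X]$, with distinct vertices at distinct points. The drawing lies on or below the top path, and on or above the bottom path.*

*Proof.* Assume $|X|\ge2$. Since $X$ is anchored to $A$, at least two of its vertices are adjacent to $A$, so $s\ne t$. Add to $T[X]$ a vertex $a^*$ joined to the top path and a vertex $b^*$ joined to the bottom path. The result is a triangulated disk with boundary $s,b^*,t,a^*$.

Put $a^*$ at $(x_0,M)$ and $b^*$ at $(x_0,-M)$, where $x(s)<x_0<x(t)$ and $M$ is large. By (P1), (P2) and (B), all triangles are counterclockwise, and the boundary is a convex quadrilateral.

The resulting piecewise linear map is injective by the standard degree argument. The number of triangles covering a generic point equals the winding number of the boundary. This is one inside the quadrilateral and zero outside. The map is open on the interior of the disk. So no interior point maps to the boundary of the quadrilateral, and no two interior points have the same image.

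Finally, the drawing of $T[X]$ avoids the interiors of the fans at $a^*$ and $b^*$, which gives the last assertion. ∎

## 3. Cutting strips

A *cut* of a strip $(A,X,B)$ is a partition of $X$ into an *upper side* $X^+$ anchored to $A$ and a *lower side* $X^-$ anchored to $B$. A side may be empty. Put $U=A\cup X^+$ and $L=B\cup X^-$. The *children* of the cut are

- $(U\setminus Y,\ Y,\ L)$ for each component $Y$ of $X^+$, and
- $(U,\ Y,\ L\setminus Y)$ for each component $Y$ of $X^-$.

Their poles are connected and contain $A$ and $B$, respectively. By (A3), the children are strips. A joint of $X$ remains a joint in the child containing it.

**Lemma 3 (separating joints).** *Let $W$ be the set of joints of a strip. There is a cut in which every child contains at most one vertex of $W$.*

*Proof.* Define a simple graph $H$ on $W$, in which two joints are adjacent if they are joined by a path in $X$ with no inner vertex in $W$.

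No component of $X\setminus W$ is adjacent to three joints, since with $A$ and $B$ this would give a $K_{3,3}$ minor. So paths representing different edges of $H$ are internally disjoint. A cycle of $H$ would therefore give a cycle in $X$ through at least three joints. With $A$ and $B$, this would give a $K_5$ minor. Hence $H$ is a forest.

Properly 2-colour $H$, and extend the colour classes to a cut using (A1) and Lemma 1. If a child contained two vertices of $W$, it would contain two that are adjacent in $H$. This is impossible. ∎

**Lemma 4 (halving).** *Let $w$ be a joint of a strip $X$. There is a cut in which the side containing $w$ has at most $(|X|-1)/2$ other vertices.*

*Proof.* Put $X'=X\setminus\{w\}$. By (A1), there is a unique maximal subset $M^+$ of $X'$ anchored to $A$, and a unique maximal subset $M^-$ of $X'$ anchored to $B$. We claim that $M^+\cup M^-=X'$.

Suppose that $v\in X'$ lies in neither set. Let $K$ be the component of $v$ in $X'\setminus M^+$, and let $K'$ be its component in $X'\setminus M^-$. By (A2),
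$$N(K)\subseteq B\cup\{w,a\},\qquad N(K')\subseteq A\cup\{w,b\}.$$
Here $a$ is the only neighbour of $K$ in $M^+$, and $b$ is the only neighbour of $K'$ in $M^-$. Each is omitted if it does not exist.

Thus $N(K\cap K')\subseteq\{w,a,b\}$. By 3-connectivity, these three vertices exist, are distinct, and are all adjacent to $K\cap K'$. Since $b$ has a neighbour in $K$ but is not in $B\cup\{w,a\}$, it belongs to $K$. In particular, $b$ has no neighbour in $A$.

The set $N(b)\setminus\{w\}$ is connected, meets $K'$, and misses $N(K')$. It is therefore contained in $K'$. Consequently $N(K'\cup\{b\})\subseteq A\cup\{w\}$. So $b$ cannot reach $B$ in $(X\cup B)\setminus\{w\}$, although $X$ is anchored to $B$. This proves the claim.

By symmetry, assume $|M^+|\ge|X'|/2$. Apply Lemma 1 with $X_0^+=M^+$ and $X_0^-=\{w\}$. ∎

A *decomposition* of a strip is obtained by cutting it, cutting some of its children, and so on, finitely many times. All strips that occur, including the original one, are its *pieces*. The uncut pieces are *final*, and they partition the original strip.

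**Lemma 5 (a common order).** *For every decomposition of a strip $X$, there is a linear order on $X$ in which the top and bottom paths of all pieces are increasing.*

*Proof.* First suppose that $X$ is uncut. Its top and bottom paths visit their common vertices in the same order. Otherwise the boundary walk of one face of $T[X]$ would visit two vertices $u,v$ in the cyclic order $u,v,u,v$. We could then draw inside that face a closed curve through $u$ and a closed curve through $v$ that cross exactly once, which is impossible on the sphere. So the two paths can be merged into one order, and the remaining vertices can be inserted arbitrarily.

Now let $(X^+,X^-)$ be the first cut, with $U$ and $L$ as above. By induction, each child has a suitable order. Break the cyclic sequence of $UL$-rungs at an edge between $A$ and $B$, and number the remaining rungs consecutively.

The bottom ladder of each upper child is an interval of this sequence, and so is the top ladder of each lower child. Hence, for each $v\in X$ incident with a $UL$-rung, the numbers of the $UL$-rungs at $v$ form an interval $I(v)$. These intervals are disjoint and increasing along the bottom path of each upper child, and along the top path of each lower child.

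Choose $\tau(v)\in I(v)$ subject to two rules:

- if $v\in X^-$ is adjacent to $A$, choose the number of a rung from $A$ to $v$;
- if $v\in X^+$ is adjacent to $B$, choose the number of a rung from $v$ to $B$.

On each child, extend $\tau$ to a real function that is strictly increasing in the order of that child. Order $X$ by $\tau$, breaking ties between different children arbitrarily. It remains to check the two paths of $X$ itself.

Let $u$ immediately precede $v$ on the top path, so there is a face $(u,v,a)$ with $a\in A$.

- If $u$ and $v$ are on the same side, they lie in the same child. By (B), $u$ precedes $v$ on its top path.
- If $u\in X^-$ and $v\in X^+$, the successor of the $UL$-rung $au$ is $vu$. The rungs from $A$ to $u$ form an interval ending at $au$, and $I(v)$ begins at $vu$. So $\tau(u)<\tau(v)$.
- If $u\in X^+$ and $v\in X^-$, the successor of $uv$ is $av$. The interval $I(u)$ ends at $uv$, and the rungs from $A$ to $v$ form an interval beginning at $av$. Again $\tau(u)<\tau(v)$.

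The bottom path is symmetric. ∎

## 4. Dividing a strip into needles

The *heads* of a strip are its vertices that have a neighbour outside it. List them as $h_1,\dots,h_r$: first the top path from $s$ to $t$, then the remaining vertices of the bottom path from $t$ towards $s$. Every head other than $h_1$ is adjacent to an earlier head.

**Lemma 6.** *A strip $(A,X,B)$ has a partition $X=C_1\cup\dots\cup C_r$ into connected sets with $h_i\in C_i$, such that:*

1. *$C_1=\{h_1\}$, and for $i\ge2$ the triple*
$$\bigl(C_1\cup\dots\cup C_{i-1},\ \ C_i,\ \ A\cup B\cup C_{i+1}\cup\dots\cup C_r\bigr)$$
*is a strip having $h_i$ as a joint;*
2. *if a face has vertices in $C_i,C_j,C_l$ with $i<j<l$, they occur in this order clockwise around the face.*

We call the sets $C_i$ *needles*.

*Proof.* The set $Z=A\cup B$ is connected. Put $C_1=\{h_1\}$ and $R_1=X\setminus C_1$. By 3-connectivity, $R_1$ is anchored to $Z$.

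Let $2\le i\le r$. Assume that $D=C_1\cup\dots\cup C_{i-1}$ is connected, and that $R_{i-1}=X\setminus D$ is anchored to $Z$ and contains $h_i,\dots,h_r$. Let $R_i$ be the unique maximal subset of $R_{i-1}\setminus\{h_i\}$ anchored to $Z$. By (A1), it contains $h_{i+1},\dots,h_r$. Put $C_i=R_{i-1}\setminus R_i$.

Apply Lemma 1 to the partition $D,R_{i-1},Z$ and the sets $\{h_i\}$ and $R_i$. The second set cannot grow, so $C_i$ is anchored to $D$. By (A3), $C_i$ is also anchored to $Z\cup R_i$.

Suppose that $C_i$ has a component $Y$ not containing $h_i$. A path from $Y$ to $Z$ in $Z\cup R_{i-1}$ enters $Z\cup R_i$ when it first leaves $Y$. Since $R_{i-1}$ and $R_i$ are both anchored to $Z$, so is $R_i\cup Y$. This contradicts the maximality of $R_i$. Hence $C_i$ is connected.

The poles $D$ and $Z\cup R_i$ are adjacent because $h_1\in D$, and $h_i$ is adjacent to both. So the triple in part 1 is a strip with joint $h_i$, and the induction continues. At the end, $R_r$ is anchored to $Z$ but contains no neighbour of $Z$. It is therefore empty.

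For part 2, follow the closed dual curve along the top ladder and back along the bottom ladder. It runs clockwise around a disk containing $X$, and it crosses rungs at $h_1,\dots,h_r$ in this order. Join a point inside the given face to this curve by three arcs, running through $C_i,C_j,C_l$ and these rungs at $h_i,h_j,h_l$. The arcs are disjoint apart from their starting point. So they leave the face in the same clockwise order in which they reach the curve. ∎

## 5. Point sets for strips

**Proposition 7.** *Let $d\ge1$ and $n\ge1$, where $n=2^m$ is a power of two if $d\ge2$. There is a point set $P_d(n)$ with the following property. For every triangulation $T$, and every sequence of strips of depth at most $d$ and total size at most $n$, the strips have placements in $P_d(n)$ with each one strictly to the left of the next. Moreover,*
$$|P_1(n)|\le80n,\qquad |P_d(2^m)|\le80\cdot160^{d-1}\binom{m+d-1}{d-1}2^m .$$

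*Proof.* We use induction on $d$, treating the base case and the inductive step together.

### Step 1: the point set

Put $\ell=4n$ if $d=1$, and $\ell=8n$ otherwise. Let $\varepsilon=1/(10\ell)$. For each $b\in\{0,1\}$ take the following *tracks*:

- one of *height* $b$ and *period* $1$;
- for $j=1,\dots,n$, two of heights $b\pm\varepsilon^j$ and period $p_j=j(j+1)/2$.

Since $\sum_{j\ge1}1/p_j=2$,
$$\sum_{\text{tracks}}\frac1{\text{period}}\le 2(1+2\cdot2)=10. \tag{1}$$

A track of height $y_0$ and period $p$ has an *upper site* and a *lower site*
$$\Bigl(x,\ \ y_0\pm\varepsilon^{n+1}\,\frac{x(\ell+1-x)}{(\ell+1)^2}\Bigr)$$
for each multiple $x$ of $p$ in $[1,\ell]$. The sites of one track are in strictly convex position. Order them clockwise: first the upper sites from left to right, then the lower sites from right to left.

Let $P_1(n)$ be the set of all sites. By (1), $|P_1(n)|\le20\ell=80n$.

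Now let $d\ge2$. Through each site $\sigma$ choose a directed line that has all earlier sites of its track strictly on the left and all later ones strictly on the right. Such a line exists by convex position. Let $e$ be its unit direction, and let $e^\perp$ be $e$ rotated counterclockwise by $90^\circ$. For a small $\delta>0$, define the orientation-preserving affine map
$$\varphi_\sigma(x,y)=\sigma+\delta x\,e+\delta^2y\,e^\perp .$$

Let $P_d(2^m)$ be the union of the copies $\varphi_\sigma(P_{d-1}(2^a))$, taken over all sites $\sigma$ and all $0\le a\le m$ such that $2^a$ times the period of the track divides $x(\sigma)$. By (1) and induction,
$$
\begin{aligned}
|P_d(2^m)|&\le\sum_{a=0}^m\frac{20\ell}{2^a}\,|P_{d-1}(2^a)|\\
&\le80\cdot160^{d-1}\,2^m\sum_{a=0}^m\binom{a+d-2}{d-2}
=80\cdot160^{d-1}\binom{m+d-1}{d-1}2^m .
\end{aligned}
$$

Each requirement below that $\delta$ be small concerns a pair or triple of points of this construction. There are finitely many of these, so $\delta$ can be fixed in terms of $d$ and $n$ alone.

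### Step 2: decomposing the strips

Consider one strip $(A,X,B)$ of the sequence, with set of joints $W$. In round $0$, cut it by Lemma 3. In round $j\ge1$, cut every current piece that contains a vertex $w\in W$ and is not a single vertex, using Lemma 4 with this $w$. Pieces containing no vertex of $W$ are not cut again. After at most $n$ further rounds, each $w\in W$ forms a final piece by itself.

Assign a track to each final piece $Y$. Let $b=1$ if $Y$ lies on the upper side of the cut of round $0$, and let $b=0$ otherwise.

- Suppose $Y$ was created in a round $j\ge1$, on the side not containing $w$. Its track has height $b+\varepsilon^j$ if this was the upper side, and $b-\varepsilon^j$ if it was the lower side.
- In all other cases its track has height $b$.

Do this for all strips of the sequence. Let $p(v)$ be the period of the track assigned to the final piece containing $v$. By Lemma 4, the pieces cut in round $j\ge1$ contain in total at most $n/2^{j-1}$ vertices besides the joints being isolated. So at most $n/2^{j-1}$ vertices have $p(v)\ge p_j$; for $j=1$ this is trivial. Since $p_1=1$ and $p_j-p_{j-1}=j$,
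$$\sum_vp(v)\le n\sum_{j\ge1}\frac j{2^{j-1}}=4n. \tag{2}$$

Divide every final piece into needles by Lemma 6. From now on, *head* means a head of a final piece.

Every $v\in X$ is within distance $d-1$ of a head. If $v\in W$, then $v$ is itself a head. Otherwise, take a shortest path from $v$ to $A\cup B\cup W$, which has length at most $d$. Its penultimate vertex has a neighbour outside its own final piece, and so is a head.

This has two consequences.

- If $d=1$, every vertex is a head, so every needle is a single vertex.
- If $d\ge2$, every needle $C_i$ with $i\ge2$ is a strip of depth at most $d-1$. Indeed, a head either lies in a pole of $C_i$ or is its joint $h_i$.

### Step 3: placing the vertices

Order each strip of the sequence by Lemma 5, and concatenate the orders. Process the heads in this order.

Let $h$ be the current head, $C$ its needle, and $2^a$ the least power of two that is at least $|C|$. Give $h$ the smallest multiple of $2^ap(h)$ that exceeds the abscissa given to the previous head, starting from $0$. At this abscissa, on the track of its final piece, assign to $h$ the upper site if $h$ is on the top path of that piece, and the lower site otherwise.

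The abscissa increases by at most $p(h)$ if $d=1$, and by at most $2|C|\,p(h)$ in general. By (2), it never exceeds $\ell$. So all the assigned sites exist.

If $d=1$, put each vertex at its site. If $d\ge2$, take a placement of $C$ in $P_{d-1}(2^a)$ by induction, and apply $\varphi_\sigma$, where $\sigma$ is the site of $h$. A one-vertex needle may use any point of the copy.

For small $\delta$, every vertex is within distance $1/3$ of the site of its needle. Hence each strip of the sequence lies strictly to the left of the next. The vertices on its top and bottom paths are heads, so (P2) follows from Lemma 5.

### Step 4: checking the faces

It remains to prove (P1) for each strip of the sequence. There are four cases.

*Case 1: the face is not contained in a final piece.* Consider the first cut that separates its vertices, made in round $j\ge0$. Different children on the same side are nonadjacent. So we can write the face as $(u,v,c)$, with $u,v$ in one child and $c$ on the other side. All three vertices are heads. Since $\delta$ is small, it suffices to check the orientation of their sites $(x_u,y_u)$, $(x_v,y_v)$, $(x_c,y_c)$.

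By the assignment of tracks, there is a number $y_0$ with the following property. The sites used by the lower side of this cut have height within $2\varepsilon^{j+1}$ of $y_0$. Those used by the upper side have height within $2\varepsilon^{j+1}$ of $y_0+\varepsilon^j$. In particular, $|y_v-y_u|\le4\varepsilon^{j+1}$.

If $c$ is on the upper side, then $y_c-y_u\ge\varepsilon^j-4\varepsilon^{j+1}$, and $x_v-x_u\ge1$ by (B) and Lemma 5. If $c$ is on the lower side, the same bounds hold for $y_u-y_c$ and $x_u-x_v$. In either case,
$$(x_v-x_u)(y_c-y_u)-(x_c-x_u)(y_v-y_u)\ \ge\ \varepsilon^j(1-4\varepsilon-4\ell\varepsilon)\ >\ 0 .$$

*Case 2: the face meets three needles of one final piece.* By Lemma 5 and Step 3, the sites of the heads $h_1,\dots,h_r$ of this piece respect the clockwise ordering of its track from Step 1. By Lemma 6(2), the three sites have the correct orientation. For small $\delta$, so do the three vertices.

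*Case 3: the face meets exactly two needles of one final piece.* Write it as $(u,v,c)$, with $u,v\in C_i$ and $c\in C_j$. Let $\sigma_i,\sigma_j$ be the corresponding sites, and let $e$ be the direction chosen at $\sigma_i$. Let $\Delta=x(v)-x(u)$ in the placement of $C_i$ before $\varphi_{\sigma_i}$ is applied. The orientation determinant of the face is
$$\delta\,\Delta\,\det(e,\ \sigma_j-\sigma_i)+O(\delta^2).$$
If $j<i$, then $c$ lies in the upper pole of $C_i$, so $\Delta>0$ by (B) and (P2). Also, $\sigma_j$ is an earlier site, so $\det(e,\sigma_j-\sigma_i)>0$. If $j>i$, both quantities are negative. In either case the orientation determinant is positive for small $\delta$.

*Case 4: the face lies in one needle.* It is counterclockwise by induction, since $\varphi_\sigma$ preserves orientation. ∎

## 6. Proof of the Theorem

Let $G$ be a plane graph with $n$ vertices and at most $k$ levels, where $k\ge2$. We may assume $n\ge3$.

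### 6.1 Triangulating

Put a new isolated vertex $z$, of level $0$, in the outer face of $G$. Every vertex $v$ of level $i\ge1$ now shares a face with a vertex of smaller level.

To see this, let $F$ be the outer face of the subgraph induced by the levels at least $i$. Then $v$ is incident with a face $f\subseteq F$ of the whole graph. If no vertex of smaller level were incident with $f$, then $f$ would be a face of that subgraph, and so would equal $F$. This is impossible, since $z\in F\setminus f$.

In each face, join an incident vertex of least level to all other incident vertices. Delete parallel edges, and extend the result to a simple triangulation $T$ on the same vertex set. Then $G\subseteq T-z$, and every vertex of $T$ is within distance $k$ of $z$. We will draw $T-z$.

### 6.2 Layers

Choose a neighbour $v_0$ of $z$. We construct layers $V_0=\{v_0\},V_1,V_2,\dots$. Write
$$U_i=V_0\cup\dots\cup V_i,\qquad R_i=V\setminus(U_i\cup\{z\}).$$
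We maintain that $U_i$ is connected and that $R_i$ is anchored to $\{z\}$. For $i=0$ this follows from 3-connectivity.

If $R_{i-1}\ne\emptyset$, apply Lemma 1 to the partition $U_{i-1},R_{i-1},\{z\}$, with
$$X_0^+=N(U_{i-1})\setminus\{z\},\qquad X_0^-=(N(z)\cap R_{i-1})\setminus X_0^+ .$$
Let $V_i$ and $R_i$ be the resulting sets $X^+$ and $X^-$. Since $T-z$ is connected, $V_i$ is nonempty. So the layers eventually partition $V\setminus\{z\}$. Every edge of $T-z$ lies within one layer or joins two consecutive layers.

For $i\ge1$ and each component $X$ of $V_i$, the triple
$$(U_i\setminus X,\ \ X,\ \ R_i\cup\{z\})$$
is a strip. Its poles are connected and are joined by the edge $v_0z$, and both anchoring conditions follow from (A3).

By the choice of $X_0^-$, every neighbour of $z$ in $X$ lies in $X_0^+$, and so is a joint. Every vertex of $X$ is within distance $k-1$ of a neighbour of $z$, which either lies in a pole of $X$ or is a joint. Hence **each of these strips has depth at most $k-1$**.

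We regard $V_0$ as the strip $(\{z\},\{v_0\},R_0)$, which has depth $0$.

Next we order the strips of each layer, by induction on $i$. List the edges between $V_{i-1}$ and $V_i$ by concatenating the bottom ladders of the strips of $V_{i-1}$, in order, omitting the edges to $z$.

Let $X$ be a strip of $V_i$. The upper ends of the rungs in its top ladder lie in $V_{i-1}$, and consecutive ones are equal or adjacent. They therefore lie in a single strip of $V_{i-1}$. By the successor rule, the top ladder of $X$ is an interval of the bottom ladder of that strip, with the same direction. So it is an interval of our list. Order the strips of $V_i$ according to these intervals. We obtain:

**(M)** Suppose that the strips of $V_{i-1}$ are given placements from left to right in their order, and likewise the strips of $V_i$. Then, along the list of edges between these layers, the abscissae of the ends in $V_{i-1}$ are nondecreasing, and so are those of the ends in $V_i$.

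### 6.3 Winding around three rays

Let $P=P_1(n)$ if $k=2$, and $P=P_{k-1}(2^{\lceil\log_2n\rceil})$ if $k\ge3$. All conditions in Proposition 7 are strict inequalities. After a small perturbation, a scaling and a translation, we may therefore assume that the points of $P$ have distinct abscissae in $[1,2]$.

Let $\rho$ be the clockwise rotation by $120^\circ$ about the origin. For a small $\eta>0$, put
$$S=\bigcup_{j=0}^2\rho^j\bigl(\{(x,\eta y):(x,y)\in P\}\bigr).$$
Then $|S|\le3|P|$, which gives both bounds in the Theorem. It remains to draw $T-z$ on $S$.

For $j=0,1,2$, concatenate the ordered strips of $V_j,V_{j+3},V_{j+6},\dots$. Place this sequence in the $j$-th copy of $P$ by Proposition 7. Call an edge *long* if it joins two different layers.

First consider the limit $\eta=0$. The vertices lie at distinct points of three rays, and different strips occupy disjoint segments of these rays. Apart from its ends, each long edge lies in one of the three open sectors between the rays.

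In each sector, the long edges can be listed so that their ends move weakly outwards on both rays. This follows from (M), together with the fact that later layers on a ray lie further out. Thus two long edges meet only at a common end, and there they have different directions.

Vertices and edges that are disjoint in the limit remain disjoint for small $\eta$. Two long edges with a common end keep different directions. Within one strip there is no improper intersection for any $\eta>0$, by Lemma 2. So it remains only to compare the drawing of a strip $X$ with a long edge $e$ that has an end $v\in X$.

Use the coordinates of the copy of $P$ containing $X$. Suppose that $e$ goes to the preceding layer. Then $v$ is on the top path of $X$. The ray of the preceding layer lies in the upper half-plane, so $e$ leaves $v$ upwards, in a direction bounded away from horizontal. The top path is $x$-monotone, and its slopes tend to zero with $\eta$. For small $\eta$, every point of $e$ other than $v$ is therefore strictly above the top path or outside its range of abscissae. By Lemma 2, $e$ meets the drawing of $X$ only at $v$. If $e$ goes to the following layer, the same argument applies with the bottom path.

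Each requirement on $\eta$ concerns a configuration of points from the three copies of $P$, and there are finitely many such configurations. So one value of $\eta$ works for every $G$. Hence $S$ is universal for the $n$-vertex $k$-outerplanar graphs. ∎

## 7. Concluding remarks

We have not optimized the constants, and we make no claim about the size of the coordinates. For $k\ge3$, the logarithmic factors arise in one place only: Proposition 7 provides a separate family of needles for each dyadic size. Whether 3-outerplanar graphs have universal point sets of linear size remains open.
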